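\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{leftmargin=*,itemsep=4pt,topsep=4pt,parsep=2pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf1}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title{Fusion Categories of Cubic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
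\begin{document}
\maketitle

\begin{abstract}
We determine the cubic numbers $D$ that are global dimensions of fusion
categories, provided that some prime ramified in $\Q(D)$ does not divide $D$.
Up to Galois conjugation they are integer multiples of two numbers: the
dimension of the even part of $SU(2)_5$, and the dimension of the extended
Haagerup category. Nothing is assumed about the rank, the fusion rules,
unitarity, or the modular data of the center. The proof combines modular Galois
symmetry, a block theory for the Drinfeld center, congruences between
Frobenius--Schur indicators, and the solution of a family of cubic Thue
equations.
\end{abstract}

This article gives an arithmetic sense in which the extended Haagerup category
\cite{BMPS} is sporadic. Put
\[
D_7=\frac{7}{2-2\cos\frac{2\pi}7}\approx 9.296,\qquad
D_{13}=\frac{65}{7-10\cos\frac{4\pi}{13}-10\cos\frac{6\pi}{13}}\approx570.247 .
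\]
The first is the global dimension of the even part of $SU(2)_5$, and the second
is that of the extended Haagerup category \cite{GM}. Divisibility is always
meant in the ring of algebraic integers.

\begin{theorem}\label{main}
Let $D$ be a cubic algebraic integer, and let $p$ be a prime that ramifies in
$\Q(D)$ and does not divide $D$. Then $D$ is the global dimension of a complex
fusion category if and only if $p\in\{7,13\}$ and $D$ is Galois conjugate to
$kD_p$ for a positive integer $k$.
\end{theorem}

The same method restricts dimensions of higher degree.

\begin{theorem}\label{higher}
Let $\CC$ be a complex fusion category of global dimension $D$. Let $p\nmid D$
be a prime with ramification index $e$ in $\Q(D)$.
\begin{enumerate}[label=(\roman*)]
\item If $e=3$, then $p=n^2+3n+9$ for an integer $n$.
\item Suppose that $e=[\Q(D):\Q]$ is a prime at least $5$, that $\CC$ is
spherical, and that $D$ divides a squarefree integer. Then $p=2e+1$ and
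$\Q(D)=\Q(\cos\frac{2\pi}p)$.
\end{enumerate}
\end{theorem}

Degree two is very different. The Haagerup category is now known to lie in an
infinite series \cite{Huang,GSY}. The near-group categories of Radchenko and
Wheeler \cite{RW} for the groups $\Z/(p-4)$ show that every prime $p\ge5$ can
ramify in a quadratic global dimension without dividing it. The extended
Haagerup categories have so far not been related to any series \cite{GM,GMPPS}.
Theorem~\ref{main} shows that in degree three the primes stop at $13$. Its
limits should be kept in mind. It classifies dimensions rather than categories,
and it says nothing when every ramified prime divides $D$.

\section*{AI Disclosure}

The arguments and the text were produced by an AI system. The proofs use no
machine calculation beyond what is contained in the cited literature.

\section{Structure of the Proof and Its Inputs}

The closest earlier work is that of Gannon and Morrison \cite{GM}. They computed
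the modular data of the extended Haagerup center from its known dimensions, using
Galois symmetry and the representations of $\SL_2(\F_{13})$. We run such an
analysis for an arbitrary category, with no knowledge of its simple objects.
General restrictions on global dimensions and their fields are due to Ostrik
\cite{Ostrik}, Gannon--Schopieray \cite{GS}, and Schopieray \cite{Schopieray},
who also works with the Galois orbit of the unit in the center.

The proof has two components. The first shows that the $\SL_2(\F_p)$ part of the
modular action, applied to the unit, has no denominators other than $p$. The
second deduces that differences of conjugates of $1/D$ are entries of the
$S$-matrix, and turns this into a Diophantine equation. We use four published
inputs.

\begin{enumerate}[label=\textsf{I\arabic*.}]
\item \textbf{Dimensions and the center.} The global dimension $D$ is a totally
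positive cyclotomic integer. For every fusion category there is a spherical one of
twice the dimension \cite{ENO}. If $\CC$ is spherical, its center $\ZZ$ is
modular of dimension $D^2$ \cite{Muger}. We write $s=S/D$ for its unitary
symmetric $S$-matrix, $t=\operatorname{diag}(\theta_U)$ for its matrix of twists,
and $N$ for the order of $t$.

\item \textbf{Congruence and Galois symmetry} \cite{CG,NS,DLN}. The assignment
$\sm0{-1}10\mapsto s$, $\sm1101\mapsto t$ defines a representation $\rho$ of
$\SL_2(\Z/N)$ with entries in $\Q(\zeta_N)$. For a unit $a$ modulo $N$, the
matrix $G_a=\rho\sm a00{1/a}$ is a signed permutation matrix, and the automorphism
$\sigma_a:\zeta_N\mapsto\zeta_N^a$ acts on entries by
\[
\sigma_a\,\rho\sm\alpha\beta\gamma\delta=\rho\sm\alpha{a\beta}{\gamma/a}\delta .
\]

\item \textbf{Generalized indicators} \cite[Sections~2 and~8]{NS}. Let $L_V$ be
the matrix of multiplication by an object $V$ in the Grothendieck ring of $\ZZ$.
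Fix simple objects $Y,Y'$, and for $m\ge1$ put
\[
\nu_m(V)=(s\,t^mL_V\,t^{-m}s^{-1})_{YY'} .
\]
Then $\nu_m(V)$ is the trace of a rotation operator of finite order. For
$q\mid m$, the $q$-th power of that operator has trace $\nu_{m/q}(V^{\otimes q})$.

\item \textbf{A Thue equation} (Hoshi \cite[Corollary~1.6]{Hoshi}, building on work of
Okazaki). For $n\ge-1$, the equation
\begin{equation}\label{thue}
a^3-na^2b-(n+3)ab^2-b^3=n^2+3n+9
\end{equation}
has integer solutions only if $n\in\{-1,1,3,5,12,66,1259\}$. For $n=-1$ they are
$(2,1)$, $(1,-3)$, $(-3,2)$. For $n=1$ they are $(-5,-2)$, $(-2,7)$, $(7,-5)$.
\end{enumerate}

\section*{The modular action at $p$}

Until the last section, $\CC$ is spherical, $p\nmid D$, and the ramification
index $e$ of $p$ in $\Q(D)$ is odd and greater than $1$. Since $\Q(D)$ is
abelian, $p$ is odd.

Let $R$ be the Grothendieck ring of $\ZZ$. We identify column vectors with
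elements of $R\otimes\C$, and write $\langle\ ,\ \rangle$ for the standard
Hermitian form, linear in its first argument. The unit object has label $0$ and
class $\one$. The characters of $R$ are
\[
\chi_U(x)=\frac{(sx)_U}{s_{U0}},\qquad\text{and we put}\qquad
\Delta_x=sL_xs^{-1}=\operatorname{diag}(\chi_U(x)).
\]
Here $s_{U0}=d_U/D$ is real and nonzero, and $Ds_{XU}=d_U\chi_U(X)$ is an
algebraic integer. So is $s_{U0}^{-2}=\sum_X\chi_U(X)\chi_U(X^*)$. By
\textsf{I2}, $\sigma_a(s_{U0})/s_{U0}=\chi_U(G_a^{-1}\one)$ is integral for every
$a$. This gives Ostrik's observation \cite{Ostrik}:
\begin{equation}\label{unit}
\sigma(s_{U0})/s_{U0}\ \text{ is a unit for all $U$ and all Galois automorphisms }\sigma .
\end{equation}
In particular, $D=1/s_{00}$ has the same valuation at all primes over $p$. Fix an
embedding $\overline\Q\to\overline\Q_p$, with valuation $v(p)=1$ and maximal
ideal $\mathfrak p$. The hypothesis $p\nmid D$ then reads $v(D)<1$.

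\subsection*{1. The valuation and the level}

\begin{lemma}\label{level}
We have $e\mid p-1$, $v(D)=1-1/e$, and $N=pN'$ with $p\nmid N'$. The field
generated by the $s_{U0}$ also has ramification index $e$ at $p$.
\end{lemma}

\begin{proof}
Let $\chi$ be a ring homomorphism from a fusion ring to $\C$. Let $K$ be its field
of values and $f=\sum_X\chi(X)\chi(X^*)$. Distinct homomorphisms are orthogonal,
so for $z\in K$
\[
\sum_X\chi(X)\Tr_{K/\Q}\bigl(z\,\chi(X^*)\bigr)=fz .
\]
Taking $z$ in the inverse different shows that the different $\mathfrak d_K$
divides $f$.

Apply this to the dimension homomorphism of $\CC$, for which $f=D$. Then
$v(\mathfrak d_K)<1$, so $K$ is tame at $\mathfrak p$, say with index $e_K\ge e$.
Since $v(D)\in\frac1e\Z$, we get
\[
1-1/e_K=v(\mathfrak d_K)\le v(D)\le1-1/e .
\]
Thus $e_K=e$ and $v(D)=1-1/e$. Tameness gives $e\mid p-1$. The last assertion
holds because the $s_{U0}$ generate a field between $\Q(D)$ and $K$.

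As $p$ ramifies in $\Q(\zeta_N)$, it divides $N$. Suppose that $p^2$ divides the
order of some $\theta_U$. By \textsf{I2}, $\sigma_a\chi_U=\chi_{U'}$ with
$\theta_{U'}=\theta_U^{a^2}$. So $\sigma_a$ can fix $\chi_U$ only if
$a\equiv\pm1\pmod{p^2}$, and the field of $\chi_U$ contains
$\Q(\cos\frac{2\pi}{p^2})$. The different of the latter therefore divides
$D^2/d_U^2$, whence
\[
2-\frac1{p-1}-\frac1{p(p-1)}\le2v(D)\le2-\frac2{p-1}.
\]
This is false, so $p^2\nmid N$.
\end{proof}

Now $\SL_2(\Z/N)=\SL_2(\F_p)\times\SL_2(\Z/N')$. Write $s=ws'$ accordingly, and let
$t_p$ be the $p$-part of $t$. Put $\zeta=\zeta_p$. For $j\in\F_p$, let $\Pi_j$ be the
coordinate projection onto the $\zeta^j$-eigenspace of $t_p$. From now on
$\sigma_a$ and $G_a$ are used only for $a\in\F_p^\times$, lifted to be $1$ modulo
$N'$. By \textsf{I2}, $w$ has entries in $\Q(\zeta)$, and
\[
\sigma_a(w)=G_aw=wG_a^{-1},\qquad \sigma_a(s)=G_as=sG_a^{-1}.
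\]
A matrix multiplication in $\SL_2(\F_p)$ gives
\begin{equation}\label{bruhat}
w^{-1}t_p^{\,k}w=t_p^{-1/k}\,w\,G_{-k}\,t_p^{-1/k}\qquad(k\in\F_p^\times).
\end{equation}

\subsection*{2. The orbit of the unit}

Let $H\subset\F_p^\times$ be the subgroup of index $e$, and $\Gamma=\F_p^\times/H$.
Since $e$ is odd, $-1\in H$. By Lemma~\ref{level}, $H$ fixes the entries of
$s\one$, so $G_a\one=\one$ for $a\in H$. Conversely, $G_a\one=\pm\one$ gives
$\sigma_aD=\pm D$, and hence $a\in H$. Therefore the vectors $y_a$ below are
orthonormal:
\[
y_a=G_a\one,\qquad x_a=\sigma_a(1/D),\qquad
\langle y_a,s\one\rangle=x_{1/a}\qquad(a\in\Gamma).
\]
For a character $\psi$ of $\Gamma$, put $\hat y_\psi=\sum_a\psi(a)y_a$. This vector
is fixed by $t_p$, and $G_a\hat y_\psi=\bar\psi(a)\hat y_\psi$.

\begin{lemma}\label{steinberg}
The vector $\hat y_1=\sum_ay_a$ is fixed by $\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
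It is fixed by the Borel subgroup, so it is enough to show that the Steinberg
representation does not occur in $\rho$. Realize that representation on functions
of sum zero on $\mathbb P^1(\F_p)$. Its $t_p$-fixed line is spanned by
$\delta_\infty-\frac1{p+1}$, and $\Pi_0w$ acts on this line by $-1/p$. The matrix
$s'$ has finite order and commutes with $\SL_2(\F_p)$. So an occurrence would give
the integral matrix $D\,\Pi_0s$ an eigenvalue $\xi D/p$, with $\xi$ a root of unity.
This contradicts $p\nmid D$.
\end{proof}

\subsection*{3. Gaussian periods and a Gram matrix}

The periods $\eta_b=\sum_{h\in b}\zeta^h$, for $b\in\Gamma$, form an integral basis of
the real subfield $K_p\subset\Q(\zeta)$ of degree $e$. Put
$g(\psi)=\sum_b\psi(b)\eta_b$. For $\psi\ne1$ we have
$\overline{g(\psi)}=g(\bar\psi)$ and $g(\psi)g(\bar\psi)=p$.

The entries of $w\one$ lie in $K_p$. For $j\ne0$ we can therefore write
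\[
u_j=\Pi_jw\one,\qquad p\,u_j=\sum_{b\in\Gamma}\eta_b\,v_{b,j},
\]
with unique rational vectors $v_{b,j}$. Since $\Pi_jwy_a=\sigma_a^{-1}(u_j)$, we have
\begin{equation}\label{fourier}
p\,\Pi_jw\hat y_\psi=g(\bar\psi)\,\hat v_{\psi,j},\qquad
\hat v_{\psi,j}=\sum_b\psi(b)v_{b,j}.
\end{equation}
In particular, $\sum_bv_{b,j}=0$ by Lemma~\ref{steinberg}.

Let $\psi\ne1$, set $\psi(0)=0$, and let $z$ be any vector fixed by $t_p$. Expand
$\Pi_j=\frac1p\sum_k\zeta^{-jk}t_p^k$ and use \eqref{bruhat}. For every $j\in\F_p$ this gives
\begin{equation}\label{key}
p\,\langle\Pi_jw\hat y_\psi,wz\rangle
=\langle\hat y_\psi,z\rangle+\psi(j)\,g(\bar\psi)\,\langle w\hat y_\psi,z\rangle .
\end{equation}
Comparing the actions of the $G_a$ shows that
$\langle w\hat y_\psi,\hat y_{\psi'}\rangle=0$ unless $\psi'=\bar\psi$. Define
$\epsilon_\psi$ by
\[
\langle w\hat y_\psi,\hat y_{\bar\psi}\rangle=\frac ep\,g(\bar\psi)\,\epsilon_\psi .
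\]
By \eqref{key}, the vector $\Pi_0w\hat y_\psi$ has squared length $e/p$. The
Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{cs}
|\epsilon_\psi|\le1,\qquad\text{with equality only if}\qquad
\Pi_0w\hat y_\psi=\frac{g(\bar\psi)}p\,\epsilon_\psi\,\hat y_{\bar\psi}.
\end{equation}
For $j\ne0$, equations \eqref{fourier} and \eqref{key} show that
$\langle\hat v_{\psi,j},\hat v_{\psi',j}\rangle$ is $e$ if $\psi'=\psi$, is
$e\,\psi(j)\epsilon_\psi$ if $\psi'=\bar\psi$, and is $0$ otherwise. Fourier inversion yields
\begin{equation}\label{gram}
\langle v_{a,j},v_{b,j}\rangle=\delta_{ab}+\phi(ab/j),\qquad
\phi(c)=\frac1e\Bigl(-1+\sum_{\psi\ne1}\bar\psi(c)\,\epsilon_\psi\Bigr).
\end{equation}
Note that $\sum_c\phi(c)=-1$, and that $\sum_c|\phi(c)|^2\le1$ by \eqref{cs}.

\section*{Integrality and the principal block}

Formula \eqref{gram} becomes rigid once the $v_{b,j}$ are known to be integer vectors.
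The difficulty is that $w$ is only one factor of $s$, and any prime dividing $D$ could
a priori occur in its denominators.

\begin{proposition}\label{integral}
Suppose that $e=3$, or that $D$ divides a squarefree integer. Then every $v_{b,j}$
has integer entries.
\end{proposition}

Since the periods form an integral basis, we must show that $pu_j$ is integral at
every prime.

\subsection*{1. A congruence for indicators}

Let $\ell$ be a prime and fix an embedding $\overline\Q\to\overline\Q_\ell$. Write
$|\cdot|_\ell$ for the absolute value, and $\|\cdot\|$ for the largest absolute value
of an entry of a vector or matrix. The next lemma raises a trace to an $\ell$-th
power, as in the proofs of Cauchy's theorem in \cite{KSZ,BNRW}.

\begin{lemma}\label{congruence}
Let $x\in R\otimes\overline\Q_\ell$ satisfy $\|x\|\le1$. Then
$\|w^{-1}\Delta_xw\|\le1$. If moreover $\ell\ne p$ and $|\chi_U(x)|_\ell<1$ for all
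$U$, then $\|w^{-1}\Delta_xw\|<1$.
\end{lemma}

\begin{proof}
Let $m\ge1$ satisfy $m\equiv1\pmod p$ and $N'\mid m$. Then $st^{-m}s^{-1}=t_pwt_p$, so
\[
s\,t^mL_x\,t^{-m}s^{-1}=t_p^{-1}\,(w^{-1}\Delta_xw)\,t_p .
\]
Up to a root of unity, each entry of $w^{-1}\Delta_xw$ is thus $\nu_m(x)$, where
$\nu_m$ is extended linearly from \textsf{I3}. It is therefore integral.

Under the additional hypotheses, $x^q\to0$ as $q\to\infty$. Choose a power $q$ of
$\ell$ with $\|x^q\|<1$. Since $\ell\ne p$, we may take $m$ divisible by $q$. An
operator $r$ of finite order satisfies $(\Tr r)^q\equiv\Tr(r^q)\pmod\ell$. Writing
$x=\sum c_XX$, we obtain
\[
\nu_m(x)^q\equiv\sum_Xc_X^q\,\nu_{m/q}(X^q)\equiv\nu_{m/q}(x^q)\pmod\ell .
\]
Hence $|\nu_m(x)|_\ell<1$.
\end{proof}

Apply the lemma to $x=\sum_Xd_XX$, for which $\chi_U(x)=D^2\delta_{U0}$. The vector
$w\one=w^{-1}\one$ is real, so the diagonal entries of $w^{-1}\Delta_xw$ are
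$(Dw_{U0})^2$. Thus $Dw\one$ is integral. As $v(D)<1$, the vector $pu_j$ is integral at $p$.

Suppose that $D$ divides a squarefree integer, and let $\ell\ne p$. If $|D|_\ell=1$, then
$\|w\one\|\le1$. Otherwise the strict inequality gives
$\|w\one\|<|D|_\ell^{-1}\le|\ell|_\ell^{-1}$. Since $\ell$ is unramified in $K_p$, again
$\|w\one\|\le1$. This proves the second case of Proposition~\ref{integral}.

\subsection*{2. Invariance of the principal block}

Define the principal $p$-block of $\ZZ$ by
\[
B=\{U:\ \chi_U(X)\equiv d_X\pmod{\mathfrak p}\ \text{ for all }X\},
\]
and let $P$ be the coordinate projection onto the span $\C^B$. The following is an
analogue for modular categories of Osima's theorem that the block idempotents of a finite
group are supported on $p$-regular elements; see \cite[Chapter~3]{Navarro}.

\begin{lemma}\label{block}
The projection $P$ commutes with $\SL_2(\F_p)$.
\end{lemma}

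\begin{proof}
Let $\OO$ be a finite unramified extension of $\Z_p$ whose residue field contains all
$d_X$ modulo $\mathfrak p$. The ring $R\otimes\OO$ is a product of local rings. Let $E$
be the idempotent of the factor that carries the reduced dimension homomorphism, so that
$P=\Delta_E$. Choose $x=\sum_i\xi_iX_i\equiv E\pmod p$, where the $X_i$ are simple and the
$\xi_i$ are roots of unity in $\OO$. Then $x^m\to E$ as $m=p^k\to\infty$.

Put $V=\bigoplus_iX_i$. Write $V^{\otimes m}=\bigoplus_\xi V_\xi$, where $V_\xi$ is the
sum of the words $X_{i_1}\otimes\dots\otimes X_{i_m}$ with $\xi_{i_1}\cdots\xi_{i_m}=\xi$.
For simple $Y,Y'$ we have
\[
(L_{x^m})_{Y'Y}=\sum_\xi\xi\,\dim\Hom(Y',V_\xi\otimes Y).
\]
Let $r$ be the automorphism of $V^{\otimes m}\otimes Y$ that twists the first factor $V$,
braids it past the other $m-1$ copies, and then applies its double braiding with $Y$.
It permutes words cyclically, so it preserves each $V_\xi\otimes Y$. The $m$-th power of
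the underlying braid is the full twist on $m+1$ strands. Hence
$r^m=\theta_{V^{\otimes m}\otimes Y}\circ(\mathrm{id}\otimes\theta_Y^{-1})$, which acts on
$\Hom(Y',V_\xi\otimes Y)$ by the scalar $\theta_{Y'}/\theta_Y$.

Suppose that $p$ divides the order of this scalar. Then every eigenvalue of $r$ is a root of
unity of order divisible by $p^{k+1}$. Let $F\subset\C$ be a finitely generated field
containing the associativity, braiding, and twist coefficients of $\ZZ$ in some choice of bases.
The characteristic polynomial of $r$ has coefficients in $F$. Each of its irreducible factors
has degree divisible by $[F(\zeta_{p^{k+1}}):F]$, so the same holds for
$\dim\Hom(Y',V_\xi\otimes Y)$. Since $F\cap\overline\Q$ is a number field,
$[F(\zeta_{p^{k+1}}):F]$ tends to zero $p$-adically. In the limit, $(L_E)_{Y'Y}=0$.

Thus $L_E$ commutes with $t_p$, and $P=sL_Es^{-1}$ commutes with $wt_pw^{-1}$. Being diagonal,
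$P$ also commutes with $t_p$. These two elements generate $\SL_2(\F_p)$.
\end{proof}

\subsection*{3. Integrality through multiplicity one}

We now prove Proposition~\ref{integral} for $e=3$. Let $\psi$ be a nontrivial character of
$\Gamma$. The principal series representations of $\SL_2(\F_p)$ attached to $\psi$ and
$\bar\psi$ are irreducible and isomorphic; call this representation $\pi$. On $\pi$ we have
$w^2=1$. The space $\Pi_j\pi$ is a line for $j\ne0$, and $\Pi_0\pi$ is a plane on which the
$G_a$ act by $\psi$ and $\bar\psi$. Each of $\hat y_\psi$ and $\hat y_{\bar\psi}$ generates a
copy of $\pi$. By Lemma~\ref{block}, these copies lie in $\C^B$.

\begin{enumerate}[label=(\alph*)]
\item \textbf{A Kloosterman sum.} The vector $\Pi_1w\hat y_\psi$ is nonzero by \eqref{key}.
Applying \eqref{bruhat} to it shows that $\Pi_1w$ acts on $\Pi_1\pi$ by
\[
\kappa=\frac1p\sum_{k\ne0}\bar\psi(k)\,\zeta^{k+1/k}.
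\]
Put $h=(p-1)/3$, so that $\bar\psi(k)\equiv k^{\pm h}\pmod p$. Expand
$\zeta^n=\sum_i\binom ni(\zeta-1)^i$. The sum $\sum_kk^{\pm h}\binom{k+1/k}i$ is $0$ in $\F_p$
for $i<h$, and is $-1/h!$ for $i=h$. Hence $v(p\kappa)=1/3$. Since $v(D)=2/3$, the number
$D\kappa$ is a unit at $\mathfrak p$.

\item \textbf{Multiplicity one.} For $U\in B$, the $(X,U)$ entry of $Ds$ is
$d_U\chi_U(X)\equiv d_Ud_X$. So $DsP$ has rank one modulo $\mathfrak p$, and the integral matrix
\[
D^2\,\Pi_1s^{-1}\Pi_1sP=D^2\,\Pi_1w^{-1}\Pi_1wP
\]
has at most one eigenvalue, counted with multiplicity, that is a unit at $\mathfrak p$. By (a),
each copy of $\pi$ in $\C^B$ contributes the unit eigenvalue $(D\kappa)^2$. Therefore $\C^B$
contains exactly one copy $M$ of $\pi$, and $M$ contains both $\hat y_\psi$ and
$\hat y_{\bar\psi}$.

\item \textbf{Comparison of $s$ and $w$.} The operator $Ps'$ commutes with $\SL_2(\F_p)$. By (b)
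it preserves $M$, and so acts there by a scalar $\beta$. That is,
\begin{equation}\label{beta}
Psz=\beta\,wz\qquad(z\in M).
\end{equation}
Now $y_a-\frac13\hat y_1\in M$, while $w\hat y_1$ and $s\hat y_1$ are fixed by $t_p$. So
$P\Pi_jsy_a=\beta\,\Pi_jwy_a$ for $j\ne0$. In coordinates,
\begin{equation}\label{coords}
\sigma_a(s_{U0})=\beta\,\sigma_a(u_j)_U\qquad\text{for }U\in B\text{ with }(t_p)_{UU}=\zeta^j .
\end{equation}
Such $U$ exist because $\Pi_jM\ne0$. Hence $\beta\ne0$, and $u_j$ spans the line $\Pi_jM$.
By \eqref{unit} and \eqref{coords}, the vector $\sigma_a(u_j)=\Pi_jG_aw\one$ is a multiple of
$u_j$ by an algebraic unit. It follows that the $G_a$ permute the vectors $u_j$ up to units.

\item \textbf{A lower bound.} Fix $\ell\ne p$ and an embedding into $\overline\Q_\ell$. We have
$p\,\sigma_a(u_j)=\sum_b\eta_{ab}v_{b,j}$, and the matrix $(\eta_{ab})$ has determinant $\pm p$.
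So (c) gives $\|v_{b,j}\|\le\|u_j\|$. The three vectors $v_{b,j}$ have sum zero, and by
\eqref{gram} their squared lengths have sum $2$. Any two of them, $v$ and $v'$, therefore satisfy
\[
\langle v,v\rangle+\langle v,v'\rangle+\langle v',v'\rangle=1 .
\]
Consequently $\|u_j\|\ge1$ for every $j\ne0$.

\item \textbf{An upper bound.} Let $x\in M$ be a nonzero vector with algebraic entries, fixed by
all $G_a$. Then $wx$ is also fixed by all $G_a$. Since $\Pi_0M$ contains no such nonzero vector,
we can write $wx=\sum_{j\ne0}c_ju_j$. We claim that
\begin{equation}\label{bound}
\|x\|\le\max_j|c_j|_\ell .
\end{equation}
Regard $x$ as an element of $R\otimes\overline\Q$. By \eqref{beta} and \eqref{coords}, for
$U\in B$ with $(t_p)_{UU}=\zeta^j$ we have $\chi_U(x)=c_j$, where $c_0=0$. As $w\one$ is
supported on $B$, this gives $\Delta_xw\one=wx$, that is,
\[
x=w^{-1}\Delta_xw\,\one .
\]
Scale $x$ so that $\|x\|=1$, and suppose that $|c_j|_\ell<1$ for all $j$. The $\ell$-adic limit
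$E=\lim x^{n!}$ is an integral idempotent, and $\chi_U(E)=0$ exactly when $|\chi_U(x)|_\ell<1$.
Put $x'=x(1-E)$. Then $|\chi_U(x')|_\ell<1$ for all $U$, and $\chi_U(x')=\chi_U(x)$ for $U\in B$.
Hence $x=w^{-1}\Delta_{x'}w\,\one$, and Lemma~\ref{congruence} gives $\|x\|<1$. This
contradiction proves \eqref{bound}.

\item \textbf{Integrality.} Fix $i\ne0$ and take $x=\sum_{a\in\F_p^\times/\{\pm1\}}G_au_i$. The
summands lie in different eigenspaces of $t_p$, so $\|x\|=\|u_i\|$. By (c), $x=\sum_jc_j'u_j$,
where each $c'_j$ is zero or a unit. Write $wx=\sum_jc_ju_j$. We apply \eqref{bound} to $x$,
then use (d), and then apply \eqref{bound} to $wx$, recalling that $w^2x=x$:
\[
\|u_i\|=\|x\|\le\max_j|c_j|_\ell\le\|wx\|\le\max_j|c_j'|_\ell=1 .
\]
Thus $u_i$ is integral away from $p$, and the proof of Proposition~\ref{integral} is complete.
\end{enumerate}

\section*{Simple objects from differences of conjugates}

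In the extended Haagerup center, the differences of the three conjugates of $1/D$ occur in the
first row of $s$, as can be read off from \cite{GM}. This turns out to be forced.

\begin{proposition}\label{differences}
Under the hypotheses of Proposition~\ref{integral}, for any distinct $a,a'\in\Gamma$ there is a
simple object $W$ of $\ZZ$ with
\[
s_{W0}=\pm(x_a-x_{a'}).
\]
If $e=3$, there are also $c\in\Gamma$ and numbers $r\ne0$ and $r'$ such that
$x_a=r\,\eta_{ac}+r'$ for all $a$.
\end{proposition}

\begin{proof}
The function $\phi$ in \eqref{gram} is now integer valued. Since $\sum\phi=-1$ and
$\sum\phi^2\le1$, it equals $-1$ at one element $c\in\Gamma$ and vanishes elsewhere. Hence
$\epsilon_\psi=-\psi(c)$, and equality holds in \eqref{cs}.

Put $\hat x(\psi)=\langle\hat y_\psi,s\one\rangle=\sum_a\psi(a)x_{1/a}$ and $z=s'\one$, so that
$wz=s\one$. Let $\psi\ne1$. Equation \eqref{key} with $j=0$, together with \eqref{cs}, gives
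\begin{equation}\label{zero}
\langle\hat y_\psi,z\rangle=-\psi(c)\,g(\bar\psi)\,\hat x(\bar\psi).
\end{equation}
Using \eqref{cs} again, and \eqref{zero} for $\bar\psi$, we find
$\langle w\hat y_\psi,z\rangle=\langle\Pi_0w\hat y_\psi,z\rangle=\hat x(\psi)$. For $j\ne0$,
equations \eqref{fourier} and \eqref{key} now give
\[
\langle\hat v_{\psi,j},s\one\rangle=\psi(j)\,\hat x(\psi)-\psi(c)\,\hat x(\bar\psi).
\]
This also holds for $\psi=1$, where both sides vanish. By Fourier inversion,
\[
\langle v_{b,j},s\one\rangle=x_{j/b}-x_{b/c}.
\]
Take $b=ca'$ and $j$ in the coset $ab$. Then $b^2/j\ne c$, so by \eqref{gram} the integer vector
$v_{b,j}$ has length one. It is therefore plus or minus the class of a simple object $W$, which
has the required property.

Let $e=3$. Since $Ps'$ acts on $M$ by $\beta$, and $s'\hat y_1$ is orthogonal to $M$, the left side
of \eqref{zero} equals $\bar\beta$ for both nontrivial $\psi$. Thus
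$\hat x(\psi)=-\bar\beta\,\psi(c)g(\bar\psi)/p$. The function $a\mapsto-\bar\beta\,\eta_{ac}/p$
has the same nontrivial Fourier coefficients, which proves the last assertion.
\end{proof}

\section*{Prime degree at least five}

We prove Theorem~\ref{higher}(ii). The congruence below follows M.-N. Gras's treatment of power
integral bases in cyclic fields of prime degree \cite{Gras}.

Here $\Gamma$ is the Galois group of $\Q(D)$. Choose a generator $\tau$, and write $x_i=\tau^i(1/D)$.
By Proposition~\ref{differences} and \eqref{unit}, each difference $x_0-x_i$ with $0<i<e$ generates a
Galois invariant fractional ideal. It is a sum of conjugates of $x_0-x_1$. Since $\tau^i$ also
generates $\Gamma$, the reverse is true as well. Hence
\[
\varepsilon_i=\frac{x_0-x_i}{x_0-x_1}
\]
is a unit.

Let $q$ be any prime ramified in $\Q(D)$. The different of $\Q(D)$ divides $D$, as in
Lemma~\ref{level}. If $q=e$, the different would have $q$-adic valuation $2(e-1)/e>1$, which the
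squarefree hypothesis excludes. So $q$ is tame, and $q\equiv1\pmod{2e}$. The completion is
$\Q_q(\varpi)$, with $\varpi$ a uniformizer and $\tau\varpi/\varpi$ a primitive $e$-th root of
unity in $\Q_q$. Write $x_0=\sum_{k<e}a_k\varpi^k$ with $a_k\in\Q_q$. The nonzero terms with $k\ge1$ have
distinct valuations. The dominant one shows that
\[
\varepsilon_i\equiv\frac{1-\xi^i}{1-\xi}\pmod\varpi
\]
for some $\xi\in\F_q^\times$ of order $e$, independent of $i$. The norm of $\varepsilon_i$ is $\pm1$, and
it is congruent to $\varepsilon_i^e$. So $(1-\xi^i)^{2e}$ is a constant $A$ for $0<i<e$, and
\[
(1-Z)^{2e+1}\equiv A(1-Z)\pmod{Z^e-1}\qquad\text{in }\F_q[Z].
\]
The coefficients of $Z^2$ and $Z^3$ give
\[
\binom{2e+1}2\equiv\binom{2e+1}{e+2},\qquad\binom{2e+1}3\equiv\binom{2e+1}{e+3}\pmod q .
\]
If $q>2e+1$, we may divide these to get $(2e-1)(e+3)\equiv3(e-1)$. This says $q\mid2e(e+1)$, which
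is impossible. So $2e+1$ is the only ramified prime, and Theorem~\ref{higher}(ii) follows.

\section*{Exactly two cubic dimensions}

Let $e=3$, and suppose first that $\CC$ is spherical. Choose a generator $\tau$ of $\Gamma$. Index
conjugates by powers of $\tau$, so that Proposition~\ref{differences} reads $x_i=r\eta_i+r'$ with
$x_0=1/D$. Put
\[
z_i=\eta_i-\eta_{i+1},\qquad \alpha=\frac{z_1}{z_0}=\frac{x_1-x_2}{x_0-x_1}.
\]
By Proposition~\ref{differences} and \eqref{unit}, $\alpha$ is a unit of $K_p$. From
$z_0+z_1+z_2=0$ we get $\tau\alpha=-1-1/\alpha$. As $\alpha$ is real, it is not fixed by $\tau$.
Its minimal polynomial is therefore one of Shanks's simplest cubics \cite{Shanks},
\[
f_n(Z)=Z^3-nZ^2-(n+3)Z-1,\qquad n=\Tr\alpha\in\Z,
\]
of discriminant $(n^2+3n+9)^2$. Replacing $\tau$ by $\tau^{-1}$ replaces $n$ by $-n-3$, so we may
assume $n\ge-1$.

\begin{enumerate}[label=(\alph*)]
\item \textbf{The prime.} Put $\gamma=\tau\alpha$ and $\gamma_i=\tau^i\gamma$. The formula for
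$\tau\alpha$ gives $(\gamma_1-\gamma_2)/(\gamma_0-\gamma_1)=\alpha$. So $(\gamma_0-\gamma_1)/z_0$ is
fixed by $\tau$, and $\gamma=l\eta_0+l'$ with $l,l'$ rational. They are integers, because
$1,\eta_0,\eta_1$ is an integral basis. If a prime $q$ divided $l$, then $\alpha\equiv l'\pmod q$,
and $q$ would divide
\[
z_1-l'z_0=-l'\eta_0+(1+l')\eta_1-\eta_2 .
\]
This is false. Hence $l=\pm1$, and $z_0$ has norm $\pm(n^2+3n+9)$.

The ideal $(z_0)$ is Galois invariant and is divisible by no rational prime. It is therefore a power
of the prime $\mathfrak q$ of $K_p$ over $p$. It is proper, and its square divides $p$ because it
divides both cubic Gauss sums. So $(z_0)=\mathfrak q$ and
\[
p=n^2+3n+9 .
\]

\item \textbf{The Thue equation.} Now let $D$ be cubic. The irrational number $\alpha$ lies in both
$\Q(D)$ and $K_p$, so these fields coincide. Then $r=(x_0-x_1)/z_0$ and $r'$ are fixed by $\tau$,
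and so are rational. Thus
\[
1/D=u\,(a-b\gamma),\qquad u\in\Q^\times,\quad a,b\in\Z\ \text{coprime},\quad b\ne0 .
\]
By \eqref{unit}, the ideal $(a-b\gamma)$ is Galois invariant. It therefore contains
$b(\gamma_0-\gamma_1)$. Being coprime to $b$, it contains $\gamma_0-\gamma_1$, which generates
$\mathfrak q$. It is a proper ideal because $v(1/D)=-2/3$ is not an integer. So $a-b\gamma$ has norm
$\pm p$. After changing the signs of $a$, $b$, and $u$ if necessary, $(a,b)$ solves \eqref{thue}.

\item \textbf{Positivity.} Among the values of $n$ in \textsf{I4}, only $-1$ and $1$ make $n^2+3n+9$
prime. Since $D$ is totally positive, $a/b$ must lie outside the interval spanned by the roots of
$f_n$. This leaves one solution in each case.
\begin{center}
\begin{tabular}{@{}rrllc@{}}
\toprule
$n$&$p$&Roots of $f_n$&Values of $a/b$&Remaining $(a,b)$\\
\midrule
$-1$&$7$&$-1.802,\ -0.445,\ 1.247$&$2,\ -1/3,\ -3/2$&$(2,1)$\\
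$1$&$13$&$-1.377,\ -0.274,\ 2.651$&$5/2,\ -2/7,\ -7/5$&$(7,-5)$\\
\bottomrule
\end{tabular}
\end{center}
In both cases $a-b\gamma$ is totally positive, so $u>0$.

\item \textbf{The integer factor.} By Proposition~\ref{differences}, $1/(x_0-x_1)=\pm1/s_{W0}$ is an
algebraic integer. Put $k=1/(pu|b|)$. The norm of this integer is $\pm k^3p^2$, so the positive
rational number $k$ is an integer. Therefore
\[
D=\frac{kp|b|}{a-b\gamma}=\frac{7k}{2-\gamma}\quad(p=7),\qquad
D=\frac{65k}{7+5\gamma}\quad(p=13).
\]
Finally, $2\cos\frac{2\pi}7$ is a root of $f_{-1}$, and $-2\cos\frac{4\pi}{13}-2\cos\frac{6\pi}{13}$ is
a root of $f_1$. So $D$ is conjugate to $kD_p$.
\end{enumerate}

For a general fusion category, apply the above to the spherical category of dimension $2D$ given by
\textsf{I1}. This is allowed because $p$ is odd. Step (a) then proves Theorem~\ref{higher}(i). If $D$ is
cubic, then $2D$ is conjugate to $kD_p$, and $k$ is even because $D_p$ has odd norm. Conversely, every
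conjugate of $kD_p$ occurs: take the Deligne product of $\mathrm{Vec}_{\Z/k}$ with a Galois conjugate
of the even part of $SU(2)_5$ or of the extended Haagerup category. This proves Theorem~\ref{main}.
Up to Galois conjugation, a cubic global dimension that is not divisible by every ramified prime satisfies
\[
\boxed{\dim\CC\in D_7\,\Z_{>0}\ \cup\ D_{13}\,\Z_{>0}.}
\]

\end{document}
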